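\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Triple systems with no $k$ triples spanning at most $k+2$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximum number of triples on $n$ points, no $k$ of which span at most $k+2$ points, is known to be $(\pi(k)+o(1))n^2$ for some constant $\pi(k)$. We determine this constant in all the remaining cases, namely for even $k\ge8$. It is $3/16$ if $3\nmid k$, and $2/11$ if $k\equiv6\pmod{12}$. If $12\mid k$, it is $m/(6m-2)$, where $m$ is the size of an explicit triple system depending on $k$. This completes the solution of the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os, and proves a conjecture of Pikhurko and Sun.
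\end{abstract}

\maketitle

\section{Introduction}

We identify an $r$-graph (an $r$-uniform hypergraph) with its set of edges. Let $f^{(r)}(n;s,k)$ be the largest size of an $n$-vertex $r$-graph in which no $k$ edges span at most $s$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} proved that $f^{(3)}(n;k+2,k)$ has order $n^2$ for each $k\ge2$, and conjectured that the limit
\[
\pi(k):=\lim_{n\to\infty}n^{-2}f^{(3)}(n;k+2,k)
\]
exists. Glock~\cite{G} showed that $\pi(3)=1/5$, and Delcourt and Postle~\cite{DP} proved existence for all $k$. The value of $\pi(k)$ has remained unknown for every even $k\ge8$. For the first of these cases, the following was proposed.

\begin{conj}[Pikhurko, Sun~\cite{PS}]\label{conj}
$\pi(8)=3/16$.
\end{conj}

We prove this conjecture and find all the other missing values. To state the result, call a non-empty set $S$ of triples \emph{tight} if its vertex set $V(S)$ has exactly $|S|+2$ elements. A tight set \emph{claims} all pairs in $V(S)$. A \emph{diamond} is a set of the form $\{xya,xyb\}$, and $ab$ is its \emph{tip}.

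For $12\mid k$, define the $3$-graph $F_k$ as follows. Start with $\{abc,xya,xyb\}$. For $\ell=3,5,\dots,k/2-1$ in turn, consider all pairs for which the smallest tight set claiming them has exactly $\ell$ edges. For each such pair, add a diamond that has this pair as its tip and two new vertices. For instance, the two steps for $k=12$ add $2$ and $12$ diamonds, so $|F_{12}|=31$.

\begin{theorem}\label{main}
Let $k\ge3$ and $k\notin\{4,6\}$. Then
\[
\pi(k)=\begin{cases}
1/5&\text{if $k$ is odd,}\\
3/16&\text{if $k\equiv\pm2\pmod 6$,}\\
2/11&\text{if $k\equiv6\pmod{12}$,}\\
|F_k|/(6|F_k|-2)&\text{if $k\equiv0\pmod{12}$.}
\end{cases}
\]
\end{theorem}

Thus $\pi(k)=m/(6m-2)$, where $m=|F_k|$ if $12\mid k$, and otherwise $m\in\{2,3,4\}$ is the least non-divisor of $k$. The odd case is due to Chao, Huang and Liu~\cite{CHL}; we include it as it needs no extra work.

\subsection{Results for $f^{(3)}(n;k+2,k)$}
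The values excluded from Theorem~\ref{main} are known. We have $\pi(2)=1/6$~\cite{BES}. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} proved $\pi(4)=7/36$. Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} proved $\pi(6)=61/330$ and $\pi(5)=\pi(7)=1/5$. For $k=8$, the best bounds were
\[
\frac3{16}\le\pi(8)\le\frac{5053}{26544}.
\]
The lower bound is from~\cite{PS}. The computer-assisted upper bound is due to Bodn\'ar, Pikhurko, Sun, Wang and Zeng~\cite{BPSWZ}, who also obtained $\pi(9)=1/5$ independently of~\cite{CHL}. We quote the results of~\cite{CHL} from~\cite{BPSWZ}. As far as we recall, \cite{CHL} also shows that $\pi(k)>1/6$ for even $k\ge4$, so our constructions may overlap with theirs.

We use two earlier theorems. Call a $3$-graph \emph{admissible} if any $\ell$ edges, $1\le\ell\le k$, span at least $\ell+2$ vertices, and there is no tight set of size $k$. Let $P_{\le t}(F)$ be the set of pairs claimed by tight subsets of $F$ of size at most $t$.

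\begin{theorem}[\cite{DP}]\label{DP}
Let $g(n)$ be the largest size of an admissible $3$-graph on $n$ vertices. Then $g(n)/n^2\to\pi(k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{GJKKLP}}]\label{pack}
If $F$ is non-empty and admissible, then $\pi(k)\ge|F|/(2|P_{\le\lfloor k/2\rfloor}(F)|)$.
\end{theorem}

Merging edges into clusters and distributing weight among the pairs they claim is the method of~\cite{GJKKLP,GKLPS,PS}. We add two ideas. First, several incidence graphs turn out to be forests, since a cycle would contain a tight set of size $k$. Second, if $6\mid k$, we can set aside a packing of tight sets with many pairs to spare, after which only a bounded range of sizes needs attention.

\subsection{Results for higher uniformity}
Shangguan~\cite{Sh} showed that $\pi(r,k):=\lim n^{-2}f^{(r)}(n;(r-2)k+2,k)$ exists for all $r\ge3$ and $k\ge2$. For even $k$ and large $r$, its value was found by Letzter and Sgueglia~\cite{LS}, and in a wider range by Wang and Zeng~\cite{WZ}. The work~\cite{CHL} left open only the case where $r=3$ and $k\ge8$ is even. With Theorem~\ref{main}, all the limits $\pi(r,k)$ are therefore known.

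\section{Proof of Theorem~\ref{main}}

\subsection{Tight sets, cores and growths}
Fix $k\ge3$ and an admissible $3$-graph $G$ on $n$ vertices. Note that any $k+1$ edges of $G$ span at least $k+3$ vertices. We only consider tight subsets of $G$ with at most $k+1$ edges. A \emph{root} of a tight set $T$ at a pair $p$ is a minimal tight subset of $T$ claiming $p$.

\begin{lemma}\label{glue}
Let $A$ and $B$ be tight sets claiming a pair $p$, with $|A\cup B|\le k+1$.
\begin{enumerate}
\item[(a)] If $A\cap B\ne\emptyset$, then $A\cap B$ is tight and claims $p$.
\item[(b)] Suppose that $A$ and $B$ have no common root at $p$. Then they are disjoint, $V(A)\cap V(B)=p$, and $A\cup B$ is tight. A tight subset of $A\cup B$ that meets both $A$ and $B$ meets each in a tight set claiming $p$. The roots of $A\cup B$ at $p$ are those of $A$ and of $B$. At any other pair claimed by $A$, they are those of $A$.
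\end{enumerate}
\end{lemma}

\begin{proof}
We have $|V(A)\cap V(B)|=|A|+|B|+4-|V(A\cup B)|\le|A\cap B|+2$. If $A\cap B\neq\emptyset$, then $|V(A\cap B)|\ge|A\cap B|+2$, so $V(A\cap B)=V(A)\cap V(B)$ and (a) follows.

In (b), the sets are disjoint by (a), so equality holds above. If $X\subseteq A\cup B$ meets both, then $|V(X)|\ge(|X\cap A|+2)+(|X\cap B|+2)-2$. Equality forces both parts to be tight and to claim $p$. In that case $X\cap A$ claims every pair in $V(A)$ that $X$ claims, so $X$ is not a root at such a pair.
\end{proof}

In case (b) we say that $B$ is \emph{glued} to $A$ at $p$. Gluing preserves the roots at other pairs, so several sets can be glued to $A$ at distinct pairs. The sizes add up, and the total can never be exactly $k$.

A \emph{path} is a sequence of tight sets $T_1,\dots,T_c$ such that $T_i$ and $T_{i+1}$ claim a pair $p_i$ and have no common root there, where $p_i\ne p_{i-1}$. A \emph{cycle} is defined in the same way with indices modulo $c\ge2$. In both cases the \emph{size} is $\sum|T_i|$. Successive gluing shows that
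\begin{equation}\label{cyc}
\text{no path has size $k$, and every cycle has size at least $k+2$.}
\end{equation}
Indeed, in a smaller cycle $T_c$ would share both $p_{c-1}$ and $p_c$ with the union of the other sets. A path remains a path if we glue further sets to $T_i$ at pairs other than $p_{i-1},p_i$.

We will often have a family of sets, each with some designated pairs, whose incidence graph is a forest. Root each tree at a set and assign each pair to its parent. Then every set receives all but at most one of its designated pairs, including those designated by no other set.

Let $\partial$ be the set of pairs lying in edges. For $p\in\partial$, fix an edge $e_p\supset p$, put $B_p=\{e_p\}$, and \emph{select} the diamonds $\{e_p,e\}$ for all other edges $e\supset p$. Thus $3|G|-|\partial|$ diamonds are selected. Let $Q$ be the set of their tips that are not in $\partial$. For $p\in Q$, fix a selected diamond $B_p$ with tip $p$. The pairs in $\partial\cup Q$ are \emph{covered}, and all others are \emph{free}.

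If $D\ne B_p$ is a selected diamond with tip $p$, we call $B_p\cup D$ a \emph{core}. It is a \emph{$3$-core} or a \emph{$4$-core} according to its size. Writing $\cK$ for the set of cores, we have
\begin{equation}\label{count1}
3|G|=|\partial|+|Q|+|\cK|.
\end{equation}

Define a multigraph $\Lambda$ whose vertices are the edges of $G$. Link the two edges of each selected diamond, and for each core $B_p\cup D$ link one edge of $B_p$ to one edge of $D$. The components of $\Lambda$ are called \emph{blocks}, and $\beta$ is their number. A pair claimed by a tight set $T$ is \emph{open} in $T$ if it has no root of size at most $2$.

\begin{lemma}\label{blocks}
The multigraph $\Lambda$ is a forest, and hence
\begin{equation}\label{count2}
|G|=\beta+|Q|+2|\cK|.
\end{equation}
If a core is not a block, then an edge or a diamond can be glued to it at a non-open pair.
\end{lemma}

\begin{proof}
Call the components formed by the diamond links alone \emph{clusters}. A cluster $C$ is built by repeatedly gluing an edge at a pair of an earlier edge. So $|C|<k$, and each step brings one new vertex. It follows, as in~\cite{DP}, that the edges of $C$ contain $2|C|+1$ pairs. Hence $C$ contains $|C|-1$ selected diamonds, which form a tree. The tips created in one step are distinct, contain the new vertex, and lie in no edge of $C$. Thus all diamonds in $C$ have distinct tips, none lying in an edge of $C$.

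Join $C$ to a pair $p$ if $p$ lies in an edge of $C$ or is the tip of a diamond in $C$. The core links belonging to $p$ form a star on clusters joined to $p$. So it suffices to show that this bipartite graph has no cycle $C_1,p_1,\dots,C_c,p_c$.

Reversing such a cycle if necessary, we may assume that $C_1$ is not a diamond with tip $p_1$. If $p_1$ lies in an edge $e\in C_1$, put $A=\emptyset$. Otherwise let $A\subsetneq C_1$ be the diamond with tip $p_1$, and let $e\in C_1\setminus A$ share a pair with an edge of $A$. Starting from $A$, add $C_2,\dots,C_c$, entering $C_i$ by an edge or diamond at $p_{i-1}$ and completing it one edge at a time. Then add $e$ and the rest of $C_1$, one edge at a time. The sets obtained are tight up to size $k+1$, and by~\eqref{cyc} the final size exceeds $k$. So some step leads from $k-1$ to $k+1$ edges. This step precedes the addition of $e$, and adding $e$ instead gives a tight set of size $k$, a contradiction.

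Now \eqref{count2} follows because $\Lambda$ has $|Q|+2|\cK|$ links.

For the last statement, suppose that a link leaves the core $K$. If an edge outside $K$ shares a pair with an edge of $K$, glue it there. Otherwise the link belongs to a core $B_p\cup D$ with one part inside $K$ and the other disjoint from $K$, and we glue the latter at $p$.
\end{proof}

A \emph{growth} of a core $K$ is a tight set obtained from $K$ by repeatedly (perhaps never) gluing $B_p$ at a covered pair $p$ that is currently open.

\begin{lemma}\label{growth}
Let $T$ be a growth of $K$ with $t$ edges.
\begin{enumerate}
\item[(a)] Every tight subset of $T$ is a growth of $K$, a single edge, a diamond of $K$, or one of the glued diamonds. In particular $K$ is the only core in $T$. At each open pair, $T$ has a unique root, and this is a growth of $K$.
\item[(b)] $T$ has $3t-1$ non-open pairs and $\binom{t-1}2+1$ open pairs. If $B_p$ is glued at an open pair with root $S$, then $S\cup B_p$ is the root of $|S||B_p|$ new open pairs.
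\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{glue}, a tight subset of $K$ meeting both its parts equals $K$. If a tight set $X\subseteq T\cup B_p$ meets both $T$ and $B_p$, then $B_p\subseteq X$ and $X\cap T$ claims the open pair $p$. By induction $X\cap T$ is a growth, and so is $X$. Two roots at an open pair both contain $K$, so they coincide by Lemma~\ref{glue}(a). This proves (a).

A core $K$ has $3|K|-1$ non-open pairs. Gluing $B_p$ makes exactly the $3|B_p|$ pairs in $V(B_p)$ non-open. A tight set claiming a pair between $V(T)\setminus p$ and $V(B_p)\setminus p$ contains $S\cup B_p$. This gives (b).
\end{proof}

We will constantly use the following consequence: \emph{growths of different cores have no common root at a pair which is open in both, so they can be glued there.}

By induction along its construction, any $\ell\ge1$ edges of $F_k$ span at least $\ell+2$ vertices. So the proofs of Lemmas~\ref{glue} and~\ref{growth} apply to $F_k$ with no restriction on sizes. The \emph{growths in $F_k$} are its tight subsets containing the three initial edges.

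\subsection{Upper bound for odd $k$ and for $k\equiv\pm2\pmod6$}
By \eqref{count1} and \eqref{count2},
\begin{equation}\label{odd}
\binom n2\ge3|G|-|\cK|\ge\frac52|G|.
\end{equation}
This is the required bound for odd $k$.

\begin{lemma}\label{ub3}
If $k\ge8$ is even, then $\frac83|G|\le\binom n2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the number of free pairs. By \eqref{count1} and \eqref{count2},
\[
3\binom n2-8|G|=\beta+|Q|+3\varphi-|\cK|.
\]
At most $\beta$ cores are blocks. So it suffices to show that the set $\cK'$ of the other cores has size at most $|Q|+2\varphi$.

Given $K\in\cK'$, glue edges at open pairs in $\partial$ until we first obtain a growth $T_K$ with two open pairs outside $\partial$. This happens before the size reaches $k$. Fix two such pairs as the \emph{ends} of $T_K$. Lemma~\ref{blocks} provides an edge or diamond that can be glued to $T_K$ at a non-open pair; call it a \emph{spare}. If $t=|T_K|\ge5$, the preceding growth had at least $\binom{t-2}2$ open pairs in $\partial$, of which only one was used. This gives $\binom{t-2}2-1$ further spares, all single edges. The spares are glued at distinct pairs, none of which is an end.

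Form a multigraph whose vertices are the pairs in $Q$ and two copies of each free pair. For each $K\in\cK'$ join the ends of $T_K$, using first copies if $|T_K|=3$ and second copies otherwise. We show that this is a forest, which proves the lemma.

If not, we obtain a cycle $T_1,\dots,T_c$. Once the starting point is chosen, let $j$ be maximal with $d:=k-|T_1|-\dots-|T_j|\ge0$. By \eqref{cyc} we have $j<c$ and $1\le d<|T_{j+1}|$. We get a contradiction by enlarging the path $T_1,\dots,T_j$ to size $k$.

Suppose first that the largest member has size $t\ge5$, and let it be $T_1$. If $t\ge6$, it has at least $t-1\ge d$ spare edges. If $t=5$, its spares deal with $d\le3$. If $t=5$ and $d=4$, then $j\ge2$ as $k$ is even, and the spares of $T_1$ and $T_2$ together suffice.

So all sizes are $3$ or $4$, and $j\ge2$. The spares of $T_1$ and $T_2$ deal with $d=2$, and any spare edge deals with $d=1$. It remains to treat $d=3$, and $d=1$ when all spares on the path are diamonds. Neither occurs if all sizes are $4$. If all sizes are $3$, then $k=3j+1$, so $j\ge3$. We then drop $T_j$ and use the spares of $T_1$ and $T_2$.

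If both sizes occur, choose the start so that $|T_c|=3$ and $|T_1|=4$. Their common end $p$ lies in $Q$, by our use of copies. If $d=3$, put $T_c$ in front of $T_1$. If $d=1$, drop $T_j$ and use the spare of $T_1$. Then put $B_p$ in front if $|T_j|=3$, and $T_c$ if $|T_j|=4$.
\end{proof}

\subsection{Upper bound for $k\equiv6\pmod{12}$}
We start with a packing that is also used in the next subsection. Let $q\in\{6,12\}$ divide $k$. A \emph{tower} is a tight set $T$ of size $jq\le k$, where $j\ne2$, together with a chain of tight subsets
\[
H=T_{\lceil j/2\rceil}\subset\dots\subset T_{j-1}\subset T_j=T,\qquad |T_i|=iq.
\]
We call $H$ its \emph{head}. Note that $2|H|-q\le|T|\le2|H|$ and $|T|\le k-q$, so $|H|\le k/2$.

Fix a family of edge-disjoint towers covering as many edges of $G$ as possible, and let $R$ be the set of uncovered edges. Then $R$ contains no tower. In particular, it has no tight set of size $q$.

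\begin{lemma}\label{towers}
To each tower $T$ of the family, with head $H$, we can assign a set $A(T)$ of all but at most one of the pairs in $V(H)$, so that these sets are disjoint and the following holds. Let $X_1,\dots,X_s\subseteq R$ be tight sets claiming, respectively, distinct pairs in $V(H)$. Then no two disjoint subfamilies of $X_1,\dots,X_s$ both have total size $q$. If one subfamily has total size $q$, then $|T|=q$ and $A(T)$ contains all pairs in $V(H)$.
\end{lemma}

\begin{proof}
Suppose that the incidence graph of the heads and the pairs they claim has a cycle $H_1,\dots,H_c$, with $H_1$ largest. Take $j$ maximal with $d:=k-|H_1|-\dots-|H_j|\ge0$. Then $j<c$, and $d$ is a multiple of $q$ with $d\le|H_1|-q$. Replacing $H_1$ by the member of its chain of size $|H_1|+d$ gives a path of size $k$. So the incidence graph is a forest, and we obtain the sets $A(T)$.

Gluing a subfamily of total size $q$ to $T$ gives a tight set $T\cup X$. If $|T|\ge3q$, this is a larger tower, contrary to maximality. So $|T|=q$. Since $|T\cup X|\ne k$, we have $3q\le k$, and a second subfamily would give a tower of size $3q$. If $T$ shared a pair with the head of another tower $T'$, then $T'\subset T'\cup T\subset T'\cup T\cup X$ would extend $T'$ to a tower covering more edges than $T$ and $T'$ together. So no other head claims a pair in $V(T)$.
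\end{proof}

To prove $\rho|G|\le\binom n2$, it now suffices to find a function $w$ on pairs with $0\le w\le1$ and
\begin{equation}\label{goal}
\sum_pw(p)\ge\rho|R|,\qquad\sum_{p\in A(T)}(1-w(p))\ge\rho|T|\quad\text{for each tower $T$ of the family.}
\end{equation}
For the rest of the upper bound, the symbols $\partial,Q,B_p,\cK,\beta$, and all notions derived from them, refer to the admissible $3$-graph $R$. We always put $w(p)=1$ for covered pairs. We will use the easy fact that any six numbers from $\{1,2,3\}$ have a subfamily with sum $6$.

\begin{lemma}\label{ub4}
If $k\ge18$ and $k\equiv6\pmod{12}$, then $\frac{11}4|G|\le\binom n2$.
\end{lemma}

\begin{proof}
Take $q=6$. Put one token on each block and on each pair in $Q$, and three tokens on each free pair. Every core will take two tokens. For a free pair $p$, let $w(p)$ be a quarter of the number of tokens taken from it. By \eqref{count1} and \eqref{count2},
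\[
4(|\partial|+|Q|)-11|R|=\beta+|Q|-2|\cK|,
\]
so the first inequality in \eqref{goal} will hold.

Since $R$ has no tight set of size $6$, no two $3$-cores share an open pair. A $3$-core with a free open pair takes two tokens from it. A $3$-core with both open pairs in $Q$ takes their tokens. Any other $3$-core $K$ has both open pairs in $\partial$. Gluing an edge at one of them gives a growth $T_K$ of size $4$, to which an edge can be glued at the other. The remaining three open pairs of $T_K$ are free, and we designate them.

Let $K=B_p\cup D$ be a $4$-core. If $K$ is a block and the token on $p$ is still there, then $K$ takes the tokens on the block and on $p$. Otherwise put $T_K=K$. We can then glue to $T_K$, at a non-open pair, either a $3$-core or, by Lemma~\ref{blocks}, an edge (a diamond would give size $6$). At least three open pairs of $T_K$ are free, and we designate three.

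So each core still without tokens has a growth $T_K$ of size $4$ with three designated pairs, and a set of size $1$ or $3$ can be glued to $T_K$ at another pair. Suppose that the incidence graph of these growths and their designated pairs has a cycle. Among any three consecutive members, two can be enlarged by the same amount. If this amount is $1$, take a subpath with $(k-2)/4$ members containing them. If it is $3$, take one with $(k-6)/4\ge3$ members. In both cases we contradict \eqref{cyc}. Hence each $T_K$ can be assigned two designated pairs, and $K$ takes one token from each.

Now consider a tower $T$ with head of size $h$. Suppose that $A(T)$ contains $s$ covered pairs, $t$ free open pairs of $3$-cores, and $d$ designated pairs. Its total weight is at most $s+t/2+d/4$, and $s+d\le|A(T)|$. These three kinds of pairs are claimed by tight subsets of $R$ of sizes at most $2$, exactly $3$, and exactly $4$, respectively.

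Suppose first that no family as in Lemma~\ref{towers} has total size $6$. Then $t\le1$ and $s\le5$, and $s\le1$ if $d\ge1$. Since $|A(T)|\ge h(h+3)/2\ge27$, we get
\[
\sum_{p\in A(T)}(1-w(p))\ge\frac34|A(T)|-\frac54\ge\frac38h(h+3)-\frac54.
\]
For $h=|T|=6$ this is $19\ge\frac{11}4\cdot6$. For $h\ge12$ it is at least $\frac{11}2h\ge\frac{11}4|T|$.

Otherwise $|T|=6$ and $|A(T)|=28$, and there are no two disjoint subfamilies of total size $6$. Hence $s+t\le11$ and $t\le3$, and $s\le3$ if $d\ge2$. The weight of $A(T)$ is therefore at most $\max\{11+\frac14,\,3+\frac32+\frac{25}4\}<28-\frac{11}4\cdot6$.
\end{proof}

\subsection{Upper bound for $k\equiv0\pmod{12}$}

\begin{lemma}\label{ub12}
If $12\mid k$ and $m=|F_k|$, then $(3-1/m)|G|\le\binom n2$.
\end{lemma}

\begin{proof}
Take $q=12$. Let $N=(m-1)/2$ be the number of diamonds in $F_k$, and put $J=k/4-1$. Each core will take weight from free pairs and may collect edges of $R$. No edge will be collected twice, and each core will satisfy
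\begin{equation}\label{need}
(\text{weight taken})+\frac1m(\text{number of edges collected})\ge1.
\end{equation}
For a free pair $p$, let $w(p)$ be the total weight taken from it. Then \eqref{count1} gives the first inequality in \eqref{goal}.

We know that $R$ has no tight set of size $12$. More generally, for even $s$ with $2\le s\le k$,
\begin{equation}\label{chain}
\text{$R$ has no chain of tight sets of all even sizes from $s$ to $\min\{k,2s+8\}$.}
\end{equation}
Indeed, such a chain contains either a set of size $k$ or a tower with head of size $12\lceil s/12\rceil$.

A core has \emph{type $6$} if it has a growth of size $6$. It has \emph{type $4$} if it has a growth of size $4$ but none of size $6$. Every other core is a $3$-core with no open pair in $\partial$. Such a core has \emph{type $3$} if one of its open pairs is free, and is \emph{deep} otherwise.

\step{Step 1: deep cores.}
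Let $K$ be deep. An \emph{odd growth} of $K$ is one in which only diamonds were glued. An \emph{option} of $K$ is an open pair of an odd growth whose root has size at most $k/2$. By Lemma~\ref{glue}(a), this root depends only on $K$ and the pair. Its size is the \emph{level} of the option. An option is \emph{active} if fewer than six free options of $K$ have smaller level. Put $\gamma(3)=3$, $\gamma(5)=7$, $\gamma(7)=21$, and $\gamma(\ell)=4\ell-1$ for $\ell\ge9$.

\begin{claim}\label{c1}
Let $p$ be an active option of level $\ell$. Its root extends to a chain of odd growths of all odd sizes from $\ell$ to $\min\{k-1,\gamma(\ell)\}$, in all of which $p$ is open. Moreover, $p\notin\partial$.
\end{claim}

We use induction on $\ell$, the case $\ell=3$ being clear. Let $n_i$ be the number of options of level $i$. By Lemma~\ref{growth}(b), each option $p'\in Q$ of level $i<\ell$, with root $S$, gives $2i$ options with root $S\cup B_{p'}$. Different $p'$ give different roots, since $p'$ has the highest level among the options used to build $S\cup B_{p'}$. Both options of level $3$ are in $Q$, and so are all but at most five options of level below $\ell$. Hence
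\begin{equation}\label{ni}
n_5\ge12,\qquad n_{i+2}\ge2i(n_i-5)\ \ (5\le i<\ell),\qquad n_i\ge10i\ \ (7\le i\le\ell).
\end{equation}
The number of options in $Q$ of level below $\ell$ is thus at least $2$ if $\ell=5$, at least $9$ if $\ell=7$, and at least $10(\ell-2)$ if $\ell\ge9$. Starting from the root of $p$, glue the missing diamonds $B_{p'}$ at these options in order of increasing level. This gives the chain.

If $p\in\partial$, glue an edge at $p$. For $\ell=5$ this shows that $K$ has type $6$. For $\ell=7$ we get a tight set of size $12$, and for $\ell\ge9$ we contradict \eqref{chain}. This proves Claim~\ref{c1}.

\begin{claim}\label{c2}
No pair is an active option of level at least $5$ for two deep cores. An active option of level at least $7$ is not an open pair of another $3$-core.
\end{claim}

Otherwise we can glue a growth of another core, of odd size $\ell'\le\ell$, to the chain of Claim~\ref{c1}. If $\ell\ge9$, then $\gamma(\ell)+\ell'\ge2(\ell+\ell')+8$, contradicting \eqref{chain}. If $(\ell,\ell')$ is $(5,5)$, $(7,3)$ or $(7,5)$, we get size $12$. If $\ell=\ell'=7$, we apply Claim~\ref{c1} to both cores and get all even sizes from $14$ to $\min\{k,42\}$, again contradicting \eqref{chain}. This proves Claim~\ref{c2}.

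A deep core with at least six free options takes weight $1/6$ from each of six active free options. Call the other deep cores \emph{large}. All options of a large core are active, and by \eqref{ni} at least $k/2$ of them are in $Q$. So any of its odd growths can be extended, by gluing diamonds at options, to every larger odd size below $k$. This gives the following.

\begin{enumerate}
\item[(L)] Let $T$ be an odd growth of a large core, and let $X\subseteq G$ be tight with $|X|$ odd and $|T|+|X|\le k$. Then $X$ cannot be glued to $T$ at a pair $p$, unless $p\in Q$ and $B_p\subseteq X$.
\end{enumerate}

If a large core has a free option of level at most $k/4$, it \emph{seizes} one such option, that is, takes weight $1$ from it. Call the remaining large cores \emph{collectors}. A collector $K=\{e\}\cup D$ takes weight $1/6$ from each free option. It collects the edges of $D$ and of $B_p$ for all its options $p\in Q$.

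By (L) with $|X|=1$ and Lemma~\ref{growth}(a), each of these diamonds is a whole cluster, and so is $\{e\}$. By (L) again, two collectors have no common option. Since the tip of $D$ is in $\partial$, no edge has been collected twice.

\begin{claim}\label{c3}
A collector $K$ with $f$ free options collects at least $N-fN/6$ diamonds.
\end{claim}

Identify $K$ with the three initial edges of $F_k$. For any later diamond $E$ of $F_k$, let $\langle E\rangle$ be the union of $E$ and the root of its tip just before $E$ is added. We map these diamonds into $R$ in their order of creation. If all other diamonds of $\langle E\rangle$ have been mapped, the tip of $E$ corresponds to an option $p$ of $K$. We map $E$ to $B_p$ if $p\in Q$, and call $E$ \emph{lost} if $p$ is free.

By Lemma~\ref{glue}, this map is an isomorphism on every growth of size at most $k$ on which it is defined. So different diamonds correspond to different options, and at most $f$ diamonds are lost. If $E'$ is not mapped, then $\langle E'\rangle$ contains a lost diamond. It therefore suffices to show that a lost diamond $E$ lies in $\langle E'\rangle$ for at most $N/6$ diamonds $E'$.

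Let the option corresponding to $E$ have level $2j+1$. As $K$ seizes nothing, $2j\ge J+1$. The growth $\langle E'\rangle$ determines $E'$, has at most $J+1$ diamonds, and contains $\langle E\rangle$, which has $j+1$ diamonds. Let $t_i$ be the largest number of growths in $F_k$ with at most $J+1$ diamonds that contain a given growth with $i$ diamonds. The latter has $2i^2-i+1$ open pairs. So $t_{J+1}=1$, and
\begin{equation}\label{ti}
t_i\le1+(2i^2-i+1)t_{i+1}\le2i(2i-1)t_{i+1}\qquad(2\le i\le J).
\end{equation}
Thus $t_{j+1}\le(2J)!/(2j)!$. For $k=12$ this equals $1$, while $N=15$. For $k\ge24$ it is at most $(2J)!/(J+1)!\le\frac16(2J)!/J!$. Finally, by Lemma~\ref{growth}(b), the last step in the construction of $F_k$ adds at least $2\cdot6\cdots(4J-2)=(2J)!/J!$ diamonds. This proves Claim~\ref{c3}.

Since $m=2N+1$, a collector satisfies \eqref{need} once it gets one more edge, or further weight $1/m$. Among the collectors with the same edge $e$, fix one, say $K_0=\{e\}\cup D_0$, and let it collect $e$. For any other one, $K=\{e\}\cup D$, put $S_K=K_0\cup D$. Choose a pair $p_K$ with one vertex in $V(D_0)\setminus e$ and one in $V(D)\setminus e$.

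The diamonds at the options of $K_0$ can be glued to $S_K$ without changing its roots at $p_K$. As in (L), no tight set of odd size at most $k-5$ can be glued to $S_K$ at $p_K$. Every root of $S_K$ at $p_K$ contains $D_0\cup D$, whereas a growth contains at most one diamond with tip in $\partial$. Consequently $p_K$ is not in $\partial$, is not an option of any deep core, and is not an open pair of any $3$-core. Also $p_K\ne p_{K'}$ for $K\ne K'$, since otherwise $S_{K'}$ could be glued there.

If $p_K$ is free, $K$ takes weight $1/m$ from it. If $p_K\in Q$, then $K$ collects an edge of $B_{p_K}$. These diamonds are disjoint from the clusters collected earlier, and they have distinct representatives because $\Lambda$ is a forest.

All deep cores now satisfy \eqref{need}. By Claim~\ref{c2}, (L) and the properties of $p_K$, we have:
\begin{enumerate}
\item[(D)] A free pair gives weight to at most one deep core, and gives at most $1/6$ unless it is seized. If this pair is also open in a core of type $3$, then it is an option of level $5$ and is not seized.
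\end{enumerate}

\step{Step 2: type 3.}
Choose a maximal family of disjoint \emph{couples}, each consisting of two cores of type $3$ with a common free open pair. Call the other cores of type $3$ \emph{single}, and their free open pairs \emph{reserved}. No pair is reserved by two cores. A single core with two reserved pairs takes $1/2$ from each. A single core with one reserved pair takes $1$ from it, and we call this pair \emph{filled}. Note that a filled pair is open in growths of this core of sizes $3$ and $5$.

\step{Step 3: type 4.}
For each core of type $4$ fix a growth of size $4$, and call its four open pairs \emph{ports}. As there is no growth of size $6$, at most one port is covered, and it then lies in $\partial$. At most one port is filled or seized. Indeed, two filled ports would give a tight set of size $4+3+5=12$, and the other cases contradict (L).

Form groups of these growths by joining those with a common port. A group has at most two members, since three would give size $12$. A group with two members has seven ports. It cannot have both a covered port and a filled or seized one, because $8+1+3=12$ and by (L).

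So a group with one member has at least two ports that are not covered, filled or seized, and a group with two members has at least five. Each group takes weight $1$ per member, spread evenly over these ports. In this step, every pair gives at most $1/2$.

\step{Step 4: type 6 and couples.}
For each core of type $6$, fix a growth of size $6$, and choose nine of its eleven open pairs as its ports. For each couple $K,K'$ with common pair $p$, consider the tight set $K\cup K'$. Its ports are the nine pairs between $V(K)\setminus p$ and $V(K')\setminus p$, at which its only root is $K\cup K'$ itself. This root is not a growth, and it determines the couple. No two of these sets of size $6$ share a port, as they could be glued there.

Call a port of such a set \emph{usable} if it is not covered, reserved or seized. At covered or reserved ports we can glue sets of size $1$, $2$ or $3$, and no subfamily of these has total size $6$. If some port is seized, then by (L) all other unusable ports are in $Q$. So at most five ports are unusable.

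If a usable port is also a port in Step 3, then no subfamily has total size $2$ either. In that case at most two ports are unusable.

Each set takes weight $1$ per core, spread evenly over its usable ports. In this step, every pair gives at most $1/2$, and at most $2/7$ if it is a port in Step 3.

\step{Step 5: verification.}
All cores satisfy \eqref{need}. We check that $w(p)\le1$ for each free pair $p$.
\begin{itemize}
\item If $p$ is seized, then by (D) and the rules above no other core takes weight from it.
\item If $p$ is filled, the only possible competitor is a deep core with $p$ as an option of level $5$. By Claim~\ref{c1}, this would give size $5+7=12$.
\item If $p$ is reserved but not filled, it gives $1/2$ in Step 2 and nothing in Step 4. It cannot give weight in both Steps 1 and 3, by (D) and since $3+4+5=12$.
\item In all other cases, $w(p)\le\frac16+\frac12+\frac27<1$.
\end{itemize}

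Finally, let $T$ be a tower with head $H$ of size $h$. A pair with $w(p)>1/6$ is either seized or claimed by a tight subset of $R$ of size $1$, $2$, $3$, $4$ or $6$. Any twelve numbers from $\{1,2,4\}$ have a subfamily with sum $12$, and so do any four numbers from $\{3,6\}$. By Lemma~\ref{towers}, at most $23+7$ pairs in $V(H)$ are of the second kind. At most one is seized, by (L) and since $h+k/4+k/4\le k$. Therefore
\[
\sum_{p\in A(T)}(1-w(p))\ge\frac56\left(\frac{h(h+3)}2-31\right).
\]
This exceeds $36$ if $h=|T|=12$, and exceeds $6h\ge3|T|$ if $h\ge24$. So \eqref{goal} holds.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lb12}
If $12\mid k$ and $m=|F_k|$, then $\pi(k)\ge m/(6m-2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{growth}(a), every tight set in $F_k$ has size $2$ or odd size. So $F_k$ is admissible. Step $\ell$ of the construction closes all open pairs with a root of size $\ell$, and creates only open pairs with larger roots. Hence $P_{\le k/2}(F_k)$ consists of the $3m-1$ non-open pairs. Now apply Theorem~\ref{pack}.
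\end{proof}

In the other cases we make many copies of a small configuration share their open pairs. This idea goes back to Glock's construction~\cite{G}. A sparse random graph was used for this purpose in~\cite{GKLPS}, and the case $k=8$ is due to Pikhurko and Sun~\cite{PS}. We use a version that can be iterated.

\begin{lemma}\label{share}
Let $F$ be a $3$-graph on $v\ge3$ vertices, let $W$ be a set of pairs in $V(F)$, and let $\eps>0$. There is a non-empty family $\cF$ of copies of $F$ with the following properties, where the images of $W$ in a copy are called its marked pairs.
\begin{enumerate}
\item[(a)] There are at most $\eps|\cF|$ distinct marked pairs.
\item[(b)] For $2\le j\le k$, any $j$ copies span at least $(v-2)j+2$ vertices. If equality holds, each of them has a marked pair in common with another of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, let $n$ be large, and let $\Gamma$ be the binomial random graph on $[n]$ with edge probability $\alpha=n^{-\delta}$. Choose each injection $V(F)\to[n]$ that maps $W$ into $\Gamma$ independently with probability $\eps^{-1}\alpha^{1-|W|}n^{2-v}$. We expect $(1+o(1))\eps^{-1}\alpha n^2$ copies, and at most $\alpha n^2/2$ edges in $\Gamma$.

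Consider sets of $j$ chosen copies, $2\le j\le k$, that span $s$ vertices and have $j|W|-r$ distinct marked pairs. Their expected number is $O(n^{s-(v-2)j}\alpha^{j-r})$. Call such a set bad if $s\le(v-2)j+1$, or if $s=(v-2)j+2$ and $r\le j-2$. The expected number of bad sets is $O(n\alpha^{-k|W|}+n^2\alpha^2)=o(\alpha n^2)$. So in some outcome, more than $\eps^{-1}e(\Gamma)$ copies remain after we delete one from each bad set. These form $\cF$, and (a) and the inequality in (b) hold.

Given $j$ copies attaining equality, join two of them if they share a marked pair. Order each component so that every copy but the first is joined to an earlier one. No copy shares two marked pairs with the earlier ones, as otherwise an initial segment would be bad. So there are $j-r$ components. Since $r\ge j-1$, there is only one.
\end{proof}

\begin{lemma}\label{lb}
If $m\in\{2,3,4\}$, $m\le k$ and $m\nmid k$, then $\pi(k)\ge m/(6m-2)$.
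\end{lemma}

\begin{proof}
We show by induction on $L=m-1,\dots,k$ that for every $\eps>0$ there is a non-empty $3$-graph $F$ with the following properties:
\begin{enumerate}
\item[(i)] any $\ell$ edges, $1\le\ell\le k$, span at least $\ell+2$ vertices;
\item[(ii)] every tight set with between $m$ and $k$ edges has size divisible by $m$;
\item[(iii)] $|P_{\le L}(F)|\le(3-1/m+\eps)|F|$.
\end{enumerate}
Such an $F$ is admissible, so the lemma then follows from Theorem~\ref{pack}.

For $L=m-1$, take a diamond, a $3$-core or a $4$-core, according as $m$ is $2$, $3$ or $4$. In each case $|P_{\le m-1}(F)|=3m-1$.

Given $F$ for some $L<k$, apply Lemma~\ref{share} with $W$ the set of pairs outside $P_{\le L}(F)$. Let $F'$ be the union of the copies, which are edge-disjoint by (b). Suppose that $S\subseteq F'$ has at most $k$ edges and meets $j\ge2$ copies, in sets $S_1,\dots,S_j$. Counting the vertices of these copies gives
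\[
(v-2)j+2\le|V(S)|+\sum_i(v-|V(S_i)|)\le|V(S)|+(v-2)j-|S|.
\]
So (i) holds for $F'$. If $S$ is tight, then equality holds throughout. Each $S_i$ is then tight, and contains all vertices that its copy shares with the other $j-1$ copies. By (b), $S_i$ claims a marked pair of its copy. Thus $|S_i|\ge L+1\ge m$, and $m$ divides $|S_i|$. This proves (ii) for $F'$.

It also shows that every tight set of size at most $L+1$ lies in a single copy. Hence $|P_{\le L+1}(F')|\le|\cF|(|P_{\le L}(F)|+\eps)$, which is (iii) for $L+1$ with $2\eps$ in place of $\eps$.
\end{proof}

By Theorem~\ref{DP}, inequality \eqref{odd} and Lemmas~\ref{ub3}, \ref{ub4} and~\ref{ub12} give the upper bounds in Theorem~\ref{main}. Lemmas~\ref{lb12} and~\ref{lb} give the lower bounds. This completes the proof of Theorem~\ref{main}, and in particular of Conjecture~\ref{conj}.

\section{Further results}

The size of $F_k$ satisfies a simple recursion. Put $J=k/4-1$ and $o_i=2i^2-i+1$. For $j\le J$, let $a_j$ be the number of growths in $F_k$ with $j$ diamonds, and let $c_j$ be the number of diamonds added in step $2j+1$. Then $|F_k|=3+2(c_1+\dots+c_J)$, $a_1=1$, and
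\[
\sum_{i=1}^j(-1)^{j-i}\binom{o_i}{j-i}a_i=0\quad(j\ge2),\qquad
c_j=\sum_{i=1}^j(-1)^{j-i}\binom{o_i}{j-i}(o_i-j+i)\,a_i.
\]
Both identities follow by inclusion--exclusion over sets of removable diamonds of a growth, where a diamond is removable if deleting it leaves a growth. For the first, note that every growth with at least two diamonds has a removable one. For the second, note that an open pair has the whole growth as its root exactly when it survives no such deletion.

The first values of $c_j$ are $2$, $12$, $124$, $1904$ and $39672$. Thus
\[
\pi(12)=\frac{31}{184}\qquad\text{and}\qquad\pi(24)=\frac{83431}{500584}.
\]

\begin{corollary}
For $12\mid k$ we have $\pi(k)=\frac16+k^{-\Theta(k)}$. The limit points of the sequence $\pi(k)$ are exactly $\frac15$, $\frac3{16}$, $\frac2{11}$ and $\frac16$.
\end{corollary}

\begin{proof}
We have $\pi(k)-\frac16=1/(18|F_k|-6)$. By the proof of Claim~\ref{c3}, the number of diamonds in $F_k$ is at least $(2J)!/J!$. By \eqref{ti}, it is at most $t_1\le1+2t_2\le1+(2J)!$.
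\end{proof}

\section{Concluding remarks}

For admissible $3$-graphs, our upper bound $|G|\le\frac m{3m-1}\binom n2$ holds for every $n$, with no error term. The two exceptional values of $k$ are visible in the proof: Lemma~\ref{ub3} needs $k\ge8$, and Lemma~\ref{ub4} needs $k\ge18$. For $k=4$ and $k=6$, the constructions of~\cite{GJKKLP} and~\cite{GKLPS} do beat the bound of Lemma~\ref{lb}.

It would be interesting to describe the nearly extremal examples. For $12\mid k$, one may ask whether almost all their edges must lie in edge-disjoint copies of $F_k$. Another natural problem is to find $\lim n^{-t}f^{(r)}(n;(r-t)k+t,k)$ for $t\ge3$, where even existence appears to be open in general (see~\cite{LS}).

\begin{thebibliography}{99}

\bibitem{BPSWZ} L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang and J.~Zeng, \emph{The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges}, arXiv:2610.03323.

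\bibitem{BES} W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, \emph{Some extremal problems on $r$-graphs}, New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{CHL} Chao, Huang and Liu, preprint (2026), as cited in~\cite{BPSWZ}.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1881--1891.

\bibitem{G} S.~Glock, \emph{Triple systems with no three triples spanning at most five points}, Bull. Lond. Math. Soc. \textbf{51} (2019), 230--236.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, \emph{On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 173--186.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$}, arXiv:2403.04474.

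\bibitem{LS} S.~Letzter and A.~Sgueglia, \emph{On a problem of Brown, Erd\H{o}s and S\'os}, arXiv:2312.03856.

\bibitem{PS} O.~Pikhurko and S.~Sun, \emph{On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem}, arXiv:2506.01739.

\bibitem{Sh} C.~Shangguan, \emph{Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity}, arXiv:2210.11338.

\bibitem{WZ} Y.~Wang and J.~Zeng, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$}, arXiv:2603.19345.

\end{thebibliography}

\end{document}
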